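\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\hf}{\widehat{HF}}
\newcommand{\s}{\mathfrak s}
\newcommand{\kk}{\mathfrak k}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bb}{\boldsymbol\beta}
\DeclareMathOperator{\PD}{PD}

\begin{document}

\title[Tight contact structures on Seifert fibered 3--manifolds]
{A short proof of the existence of tight contact structures on Seifert fibered 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lisca and Stipsicz on the existence of positive tight contact structures on Seifert fibered 3--manifolds. It rests on a non--vanishing criterion for the contact Ozsv\'ath--Szab\'o invariant which only asks that some Beatty sequences cover an interval of integers and overlap at its ends.
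\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A \emph{positive contact structure} on a closed, oriented 3--manifold $Y$ is a plane field $\xi=\ker\lambda$, where $\lambda$ is a 1--form with $\lambda\wedge d\lambda>0$. It is \emph{tight} if no embedded disk is tangent to $\xi$ along its whole boundary, and \emph{overtwisted} otherwise. All contact structures in this paper are positive.

Overtwisted structures exist on every $Y$ and are governed by homotopy theory~\cite{Eli}, whereas tight ones may fail to exist. For Seifert fibered manifolds, Gompf~\cite{Go} constructed Stein fillable, hence tight, structures in most cases. In the opposite direction, let $M_n$, $n\geq 1$, be the result of $(2n-1)$--surgery on the positive torus knot $T_{2,2n+1}\subset S^3$. Etnyre and Honda~\cite{EH} proved that $M_1$ has no tight contact structure, and Lisca and Stipsicz~\cite{LS2} proved the same for every $M_n$. Lisca and Stipsicz then showed that there are no other exceptions. Our purpose is to give a simple proof of this result.

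\begin{thm}[Lisca--Stipsicz~\cite{LS4}]\label{t:main}
A closed, oriented Seifert fibered 3--manifold which is not orientation--preserving diffeomorphic to any $M_n$, $n\geq1$, carries a positive tight contact structure.
\end{thm}

The difficulty lies in certain manifolds with three singular fibers, many of which have no symplectic filling~\cite{LL}. The proof in~\cite{LS4} treats them using the characterization of Seifert fibered $L$--spaces and a criterion comparing the invariant $d_3$ with a correction term, both from~\cite{LS3}. To verify that criterion, it embeds a plumbing and its dual in a rational surface and runs the full path algorithm of~\cite{OSplumb} through two long computations. Matkovi\v c~\cite{Ma} developed this method into a classification of the tight structures on small Seifert fibered $L$--spaces. Cavallo and Matkovi\v c~\cite[Proposition~2.2]{CM}, building on that classification, recently extended the full path criterion beyond $L$--spaces.

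The proof given here uses none of these tools. As in~\cite{LS4}, we quote Gompf and Lisca--Mati\'c for the fillable cases. For the rest we use one surgery exact triangle, formed by $Y$, the boundary of a Stein domain and a connected sum of lens spaces. A telescoping sum shows that the contact invariant survives in $Y$ as soon as certain sets of integers, one for each singular fiber, cover an interval and overlap at both of its ends (Theorem~\ref{t:cover}). This condition is checked by listing a few elements of each set.

Several ideas are borrowed. The contact structures belong to the families studied in~\cite{GLS,LS3}, and our choices for three singular fibers, like the division into the cases $r_1>\frac12$ and $r_1=\frac12$ below, are essentially those of~\cite{LS4}. Following the contact invariant of a $(+1)$--surgery through an exact triangle is the method of~\cite{LS1}, and the particular $(+1)$--surgery used here also appears in~\cite{CM}. The calculus of characteristic classes comes from~\cite{OSplumb}. Our labelling of such classes on a linear plumbing is modelled on~\cite[Proposition~4.8]{OSabs} and on N\'emethi's treatment of lens spaces~\cite{Ne}. What we add is the covering criterion and its direct proof.

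In Section~\ref{s:seifert} we reduce Theorem~\ref{t:main} to four families of manifolds. Section~\ref{s:HF} contains the statement and the proof of the criterion. In Section~\ref{s:appl} we apply it to the four families, and in Section~\ref{s:final} we deduce Theorem~\ref{t:main}.

\section{Reduction of the Seifert invariants}
\label{s:seifert}

For $e_0\in\Z$ and $r_1,\dots,r_k\in(0,1)\cap\Q$, let $Y(e_0;r_1,\dots,r_k)$ be given by $e_0$--surgery on an unknot and $(-1/r_i)$--surgery on $k$ of its meridians. Every oriented Seifert fibered 3--manifold with base $S^2$ has this form. In this notation (see~\cite[Figure~2]{LS2} or~\cite[Section~1]{Ma}),
\begin{equation}\label{e:Mn}
M_n\cong Y\Bigl(-1;\frac12,\frac{n}{2n+1},\frac1{2n+3}\Bigr).
\end{equation}
We use two known existence results.
\begin{itemize}
\item[(G)] \cite[Theorem~5.4]{Go} A closed, oriented Seifert fibered 3--manifold carries a Stein fillable, hence tight, contact structure if its (possibly non--orientable) base is not $S^2$, or if the base is $S^2$ and $e_0\neq-1$.
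\item[(LM)] \cite[Theorems~1.3(c) and~2.2]{LM} If there are coprime integers $0<a<m$ with $r_1<\frac am$, $r_2<\frac{m-a}m$ and $r_3<\frac1m$, then $Y(-1;r_1,r_2,r_3)$ carries a contact structure transverse to the fibers, and this structure is tight.
\end{itemize}

\begin{prop}\label{p:reduction}
Let $Y$ be a closed, oriented Seifert fibered 3--manifold with no tight contact structure. Then $Y\cong Y(-1;r_1,\dots,r_k)$, where either
\begin{itemize}
\item[(a)] $k\geq4$,
\end{itemize}
or $k=3$ and one of the following holds:
\begin{itemize}
\item[(b)] $r_1=r_2=\frac12$;
\item[(c)] $r_1>\frac12$, and $r_1\geq\frac{p-1}p$, $r_2\geq\frac1{p+1}$ for some integer $p\geq2$;
\item[(d)] $r_1=\frac12$, and $\frac n{2n+1}\leq r_2<\frac12$, $r_3\geq\frac1{2n+3}$ for some integer $n\geq1$.
\end{itemize}
\end{prop}

\begin{proof}
By (G) we have $Y\cong Y(-1;r_1,\dots,r_k)$. If $k\leq2$, then $Y$ is $S^3$, $S^1\times S^2$ or a lens space, and these are Stein fillable. So we may assume $k=3$ and $r_1\geq r_2\geq r_3$.

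Let $p\geq1$ be the integer with $\frac{p-1}p\leq r_1<\frac p{p+1}$. By (LM) with $(a,m)=(p,p+1)$ we must have $r_2\geq\frac1{p+1}$. Since $r_2\leq r_1$, this forces $p\geq2$, so $r_1\geq\frac12$. If $r_1>\frac12$ we are in case~(c). If $r_1=\frac12$, then $p=2$ and $\frac13\leq r_2\leq\frac12$. Hence either (b) holds, or $\frac n{2n+1}\leq r_2<\frac{n+1}{2n+3}$ for some $n\geq1$. In the latter case (LM) with $(a,m)=(n+2,2n+3)$ gives $r_3\geq\frac1{2n+3}$, and (d) holds.
\end{proof}

\section{Contact invariants and the covering criterion}
\label{s:HF}

We first recall what is needed from Heegaard Floer theory. We then prove a lemma on linear plumbings, and finally state and prove the criterion.

We work over $\F=\Z/2\Z$. A cooriented contact structure $\xi$ on $Y$ has an invariant $c(\xi)\in\hf(-Y)$, and $\xi$ is tight if $c(\xi)\neq0$~\cite{OScontact}. Let $X$ be a compact, connected, oriented 4--manifold with connected boundary and let $\s$ be a spin$^c$ structure on $X$. The complement of a ball in $X$ is a cobordism from $-\partial X$ to $S^3$, so it induces a linear functional
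\[
\phi_{X,\s}\colon\hf(-\partial X)\longrightarrow\hf(S^3)=\F .
\]
We use four standard facts.

\smallskip\noindent
(HF1) \emph{The surgery triangle} (\cite[Section~9]{OSprop}, \cite{OScontact}; see~\cite[Section~2]{LS1}). Let $(Y,\xi)$ be obtained from $(N,\zeta)$ by contact $(+1)$--surgery on a Legendrian knot $L$. Let $V$ be the cobordism from $N$ to a 3--manifold $Z$ given by attaching a 2--handle along $L$ with the contact framing. There is an exact sequence
\[
\hf(-Z)\xrightarrow{\ G\ }\hf(-N)\xrightarrow{\ F\ }\hf(-Y)
\]
in which $F(c(\zeta))=c(\xi)$, and $G$ is the sum over all spin$^c$ structures of the maps induced by $V$, viewed as a cobordism from $-Z$ to $-N$.

\smallskip\noindent
(HF2) \emph{The composition law} \cite[Theorem~3.4]{OSfour}. If moreover $N=\partial W$, then $\phi_{W,\s}\circ G$ is the sum of the $\phi_{W\cup V,\mathfrak u}$ over the spin$^c$ structures $\mathfrak u$ on $W\cup V$ which extend $\s$.

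\smallskip\noindent
(HF3) \emph{Stein domains} (\cite[Theorem~4]{Pl}, \cite[Lemma~2.11]{Gh}). Let $W$ be a Stein domain with contact boundary $(N,\zeta)$ and canonical spin$^c$ structure $\kk$. Then $\phi_{W,\kk}(c(\zeta))=1$, and $\phi_{W,\s}(c(\zeta))=0$ for $\s\neq\kk$. (The references use $HF^+$. The version for $\hf$ follows because $\hf(S^3)$ injects into $HF^+(S^3)$.)

\smallskip\noindent
(HF4) \emph{Definite manifolds.} Let $P$ be simply connected and negative definite, with $\partial P$ a connected sum of lens spaces. Identify spin$^c$ structures on $P$ with characteristic classes in $H^2(P;\Z)$. If $K$ and $K'$ induce the same spin$^c$ structure $\mathfrak t$ on $\partial P$, then
\[
\phi_{P,K'}=\phi_{P,K}\quad\text{if }(K')^2=K^2,\qquad\qquad \phi_{P,K'}=0\quad\text{if }(K')^2<K^2 .
\]
Indeed, $HF^+(-\partial P,\mathfrak t)$ and $HF^+(S^3)$ are both isomorphic to $\F[U,U^{-1}]/U\F[U]$, with $\hf=\ker U$. The map $F^+_{P,K}$ between them has degree $\frac14(K^2+b_2(P))$, and it is onto because $F^\infty_{P,K}$ is an isomorphism~\cite[proof of Theorem~9.6]{OSabs}. The same holds for $K'$. Hence $F^+_{P,K'}=U^{(K^2-(K')^2)/8}F^+_{P,K}$ when $(K')^2\leq K^2$, and we restrict this identity to $\ker U$.

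\medskip
Now fix $r=\beta/\alpha\in(0,1)$ in lowest terms, and expand
\[
\frac\alpha\beta=a_1-\cfrac1{a_2-\cfrac1{\ddots-\cfrac1{a_l}}}\,,\qquad a_j\geq2 .
\]
Put $\mu_0=\alpha$, $\mu_1=\beta$ and $\mu_{j+1}=a_j\mu_j-\mu_{j-1}$, so that $\mu_0>\dots>\mu_l=1$ and $\mu_{l+1}=0$. By successive division, each $y\in\Z$ has unique integer \emph{digits} $d_1,\dots,d_l$ such that
\[
y=\sum_{j=1}^l d_j\mu_j,\qquad 0\leq\sum_{i>j}d_i\mu_i<\mu_j\quad(1\leq j\leq l).
\]
Let $C$ be the linear plumbing of spheres $v_1,\dots,v_l$ with $v_j\cdot v_j=-a_j$ and $v_j\cdot v_{j+1}=1$. Define a characteristic class $K(y)\in H^2(C;\Z)$ by
\begin{equation}\label{e:K}
\langle K(y),v_1\rangle=2d_1-a_1,\qquad\langle K(y),v_j\rangle=2d_j+2-a_j\quad(j>1).
\end{equation}
The map $y\mapsto K(y)$ is injective. Adding $\beta$ to $y$ raises the value on $v_1$ by $2$ and leaves the other values unchanged. The next lemma describes the effect of adding $\alpha$.

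\begin{lem}\label{l:chain}
For each $y\in\Z$ there is a class $v=v_1+\dots+v_j$, $j\geq1$, such that
\[
K(y+\alpha)=K(y)-2\PD(v)\qquad\text{and}\qquad K(y+\alpha)^2=K(y)^2-8\lfloor y/\beta\rfloor .
\]
In particular, $K(y+\alpha)$ and $K(y)$ induce the same spin$^c$ structure on $\partial C$.
\end{lem}

\begin{proof}
We use induction on $l$ and the identity
\begin{equation}\label{e:square}
(K-2\PD(v))^2=K^2-4\bigl(\langle K,v\rangle-v\cdot v\bigr).
\end{equation}
Write $y=d\beta+z$ with $0\leq z<\beta$, and set $K^*=K(y)-2\PD(v_1)$. Then
\[
(K^*)^2=K(y)^2-8d,\qquad\langle K^*,v_1\rangle=2(d+a_1)-a_1,\qquad y+\alpha=(d+a_1)\beta+(z-\mu_2).
\]
If $l=1$, then $K^*=K(y+\alpha)$ and we are done. Otherwise let $C'$ be the plumbing of $v_2,\dots,v_l$. It corresponds to the fraction $\mu_2/\beta$, and we write $K'(\cdot)$ for its classes~\eqref{e:K}. By definition $K(y)|_{C'}=K'(z+\mu_2)$, and so $K^*|_{C'}=K'(z)$.

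If $z\geq\mu_2$, it follows again that $K^*=K(y+\alpha)$. If $z<\mu_2$, then $y+\alpha$ has quotient $d+a_1-1$ and remainder $z+\beta-\mu_2$ on division by $\beta$. Thus $K(y+\alpha)$ takes the value $\langle K^*,v_1\rangle-2$ on $v_1$ and restricts to $K'(z+\beta)$ on $C'$. By induction, $K'(z+\beta)=K'(z)-2\PD(v')$ for some $v'=v_2+\dots+v_j$, and these two classes have the same square because $\lfloor z/\mu_2\rfloor=0$. By~\eqref{e:square} this means $\langle K^*,v'\rangle=v'\cdot v'$. Since $v'\cdot v_1=1$, we get $K(y+\alpha)=K^*-2\PD(v')$, and this class has the same square as $K^*$.
\end{proof}

Call an integer $x$ \emph{admissible for $r$} if
\[
x=\sum_{j=1}^l d_j\mu_j\qquad\text{with}\quad0\leq d_1\leq a_1-1\quad\text{and}\quad0\leq d_j\leq a_j-2\quad(j>1).
\]
The recursion for the $\mu_j$ gives $\sum_{i>j}(a_i-2)\mu_i=\mu_j-\mu_{j+1}-1$. Therefore these $d_j$ are the digits of $x$, and the largest admissible integer is $\alpha-1$. To an admissible $x$ we associate the set
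\[
B(r,x)=\{u\in\Z\mid(x+u\beta)\bmod\alpha\ <\beta\}
=\Bigl\{\Bigl\lceil\frac{j\alpha-x}\beta\Bigr\rceil\ \Big|\ j\in\Z\Bigr\},
\]
where residues are taken in $[0,\alpha)$. Since $a_1=\lceil1/r\rceil$, the numbers $h\beta$ and $\alpha-1-h\beta$ are admissible for every integer $h$ with $0\leq h<1/r$. The associated sets are, respectively,
\begin{equation}\label{e:B}
B^-_h(r)=\{\lceil j/r\rceil-h\mid j\in\Z\},\qquad B^+_h(r)=\{\lfloor j/r\rfloor+1+h\mid j\in\Z\}.
\end{equation}

Given sets $B_1,\dots,B_k\subset\Z$, we say that an integer is \emph{covered} if it lies in $B_i$ for at least one index $i$, and \emph{doubly covered} if it does so for at least two.

\begin{thm}\label{t:cover}
Let $Y=Y(-1;r_1,\dots,r_k)$, and let $B_i=B(r_i,x_i)$ with $x_i$ admissible for $r_i$. Suppose that there are doubly covered integers $s\leq0<t$ such that every integer in $[s,t]$ is covered. Then $Y$ carries a contact structure $\xi$ with $c(\xi)\neq0$. In particular, $\xi$ is tight.
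\end{thm}

\begin{proof}
Write $r_i=\beta_i/\alpha_i$ in lowest terms, $\bb=(\beta_1,\dots,\beta_k)$ and $\bx=(x_1,\dots,x_k)$. Let $\be_i$ be the standard basis of $\Z^k$.

\smallskip\noindent
\emph{Step 1: the contact structure.}
In Gompf's standard diagram~\cite[Section~2]{Go} of the Stein domain $S^1\times D^3$, draw $k+1$ parallel horizontal Legendrian knots $L,L_1,\dots,L_k$, oriented alike, each running once over the 1--handle. Their Thurston--Bennequin and rotation numbers are zero. Fix $i$, and let $a_j$ and $d_j$ be the continued fraction coefficients of $1/r_i$ and the digits of $x_i$. Stabilize $L_i$ exactly $a_1-1$ times, so that its rotation number becomes $2d_1+1-a_1$. Extend it to a linear chain, with consecutive linking numbers $+1$, by small Legendrian unknots with Thurston--Bennequin numbers $1-a_j$ and rotation numbers $2d_j+2-a_j$, $j>1$. Admissibility says precisely that these rotation numbers can be realized.

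Attaching Stein 2--handles along the $k$ chains gives a Stein domain $W$ with boundary $(N,\zeta)$, where $N=Y(0;r_1,\dots,r_k)$. The knot $L$ is a further meridian of the central unknot, with contact framing $0$. Contact $(+1)$--surgery on $L$ therefore gives a contact structure $\xi$ on $Y$, as one sees by blowing $L$ down. By (HF1), to prove that $c(\xi)\neq0$ it is enough to find a functional $\Phi\colon\hf(-N)\to\F$ such that
\begin{equation}\label{e:goal}
\Phi\circ G=0\qquad\text{and}\qquad\Phi(c(\zeta))=1 .
\end{equation}

\smallskip\noindent
\emph{Step 2: a supply of functionals.}
The $0$--framed 2--handle along $L$ cancels the 1--handle. Hence $P=W\cup V$ is the boundary connected sum of the linear plumbings associated with $r_1,\dots,r_k$. Let $w\in H^2(P;\Z)$ take the value $1$ on the first sphere of each chain and $0$ on all other spheres. The cellular cochain complexes show that restriction identifies $H^2(W;\Z)$ with $H^2(P;\Z)/\Z w$. This group is torsion free, so two characteristic classes on $P$ give the same spin$^c$ structure on $W$ if and only if they differ by an element of $2\Z w$.

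For $\by\in\Z^k$, let $K(\by)\in H^2(P;\Z)$ restrict to the class $K(y_i)$ of~\eqref{e:K} on the $i$--th plumbing. Then $K(\by+\bb)=K(\by)+2w$. So the extensions of $K(\by)|_W$ to $P$ are exactly the classes $K(\bz)$ with $\bz$ on the line
\[
\Lambda(\by)=\by+\Z\bb .
\]
The first Chern class of $W$ is represented by the cochain of rotation numbers~\cite[Proposition~2.3]{Go}, which is $K(\bx)+w$. Thus $\kk=K(\bx)|_W$. Set
\[
\phi_\by=\phi_{W,K(\by)|_W},\qquad\theta_\by=\phi_{P,K(\by)},\qquad Q=\prod_{i=1}^k\,[0,\alpha_i+\beta_i).
\]
By (HF3),
\begin{equation}\label{e:detect}
\phi_\by(c(\zeta))=1\quad\Longleftrightarrow\quad\Lambda(\by)=\Lambda(\bx).
\end{equation}
By Lemma~\ref{l:chain}, adding $\alpha_i$ to $y_i$ does not change the spin$^c$ structure induced by $K(\by)$ on $\partial P$, and it changes $K(\by)^2$ by $-8\lfloor y_i/\beta_i\rfloor$. So (HF4) gives
\begin{equation}\label{e:shift}
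\theta_{\by+\alpha_i\be_i}=\theta_\by\qquad\text{if }0\leq y_i<\beta_i .
\end{equation}
It also gives $\theta_\by=0$ for $\by\notin Q$: the square increases when we add $\alpha_i$ to a coordinate $y_i<0$, or subtract $\alpha_i$ from a coordinate $y_i\geq\alpha_i+\beta_i$. Therefore, by (HF2),
\begin{equation}\label{e:line}
\phi_\by\circ G=\sum_{\bz\in\Lambda(\by)\cap Q}\theta_\bz .
\end{equation}

\smallskip\noindent
\emph{Step 3: the telescoping sum.}
Shrinking the interval, we may assume that no integer strictly between $s$ and $t$ is doubly covered. For $u\in\Z$ let $\bx(u)$ have coordinates $x_i(u)=(x_i+u\beta_i)\bmod\alpha_i$. Then $\bx(0)=\bx$, and
\[
u\in B_i\iff x_i(u)<\beta_i,\qquad\quad
x_i(u)+\beta_i=\begin{cases}x_i(u+1)+\alpha_i&\text{if }u+1\in B_i,\\ x_i(u+1)&\text{otherwise.}\end{cases}
\]

Let $s\leq u<t$. Since $u$ is covered, $\bx(u)-\bb$ has a negative coordinate. Since $u+1$ is covered, $x_i(u)+2\beta_i\geq\alpha_i+\beta_i$ for some $i$. Hence $\Lambda(\bx(u))$ meets $Q$ exactly in the two points $\bx(u)$ and $\bx(u)+\bb$. By~\eqref{e:line} and~\eqref{e:shift},
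\begin{equation}\label{e:middle}
\phi_{\bx(u)}\circ G=\theta_{\bx(u)}+\theta_{\bx(u+1)} .
\end{equation}

Now let $u\in\{s,t\}$. Choose $i\neq j$ with $u\in B_i\cap B_j$, and put $\bx^*(u)=\bx(u)+\alpha_i\be_i\in Q$. Adding $\bb$ makes the $i$--th coordinate at least $\alpha_i+\beta_i$, and subtracting $\bb$ makes the $j$--th coordinate negative. Hence $\Lambda(\bx^*(u))$ meets $Q$ only in $\bx^*(u)$. By~\eqref{e:line} and~\eqref{e:shift},
\begin{equation}\label{e:end}
\phi_{\bx^*(u)}\circ G=\theta_{\bx(u)} .
\end{equation}

Define
\[
\Phi=\phi_{\bx^*(s)}+\sum_{u=s}^{t-1}\phi_{\bx(u)}+\phi_{\bx^*(t)} .
\]
By~\eqref{e:middle} and~\eqref{e:end}, each of $\theta_{\bx(s)},\dots,\theta_{\bx(t)}$ contributes twice to $\Phi\circ G$. Thus $\Phi\circ G=0$.

It remains to evaluate $\Phi$ on $c(\zeta)$ using~\eqref{e:detect}. The term $u=0$ contributes $1$. The two end terms contribute $0$, because their lines meet $Q$ in one point while $\Lambda(\bx)$ meets it in two. Suppose that $\Lambda(\bx(u))=\Lambda(\bx)$ for some $u\neq0$ with $s\leq u<t$. Intersecting with $Q$ gives $\bx(u)=\bx$, so every $B_i$ is invariant under translation by $u$. Then $t-u$ (if $u>0$) or $s-u$ (if $u<0$) is doubly covered and lies strictly between $s$ and $t$, a contradiction. Hence $\Phi(c(\zeta))=1$, and~\eqref{e:goal} is proved.
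\end{proof}

\section{Application of the criterion}
\label{s:appl}

We now apply Theorem~\ref{t:cover}, using only the sets~\eqref{e:B}.

\begin{prop}\label{p:appl}
Let $Y=Y(-1;r_1,\dots,r_k)$ satisfy one of the conditions {\rm(a)--(d)} of Proposition~\ref{p:reduction}. Then either $Y\cong M_n$ for some $n\geq1$, or $Y$ carries a contact structure $\xi$ with $c(\xi)\neq0$.
\end{prop}

\begin{proof}
In every case we take
\[
B_1=B^-_0(r_1)\ni0,\qquad\quad B_i=B^+_0(r_i)\ni1\quad(i\geq3).
\]
We must choose $B_2$, $s$ and $t$.

\smallskip\noindent
(a) Take $B_2=B^-_0(r_2)$. Then $s=0\in B_1\cap B_2$ and $t=1\in B_3\cap B_4$.

\smallskip\noindent
(b) Here $B_1$ is the set of even integers, and we take for $B_2=B^-_1(\frac12)$ the set of odd integers. Every integer is covered, and any two elements $s\leq0<t$ of $B_3$ will do.

\smallskip\noindent
(c) Since $r_1>\frac12$, we have $-1=\lceil-1/r_1\rceil\in B_1$. Since $r_1\geq\frac{p-1}p$, we have $\lceil j/r_1\rceil=j+1$ for $1\leq j\leq p-1$. So $B_1$ contains $-1,0,2,3,\dots,p$, and $B_1\cup B_3$ contains every integer in $[-1,p]$. Take $B_2=B^-_1(r_2)$. This set contains $s=-1$ and $t=\lceil1/r_2\rceil-1$, and $1\leq t\leq p$ because $r_2\geq\frac1{p+1}$.

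\smallskip\noindent
(d) Again $B_1$ is the set of even integers. Since $2<1/r_2\leq3$, we may take
\[
B_2=B^+_2(r_2)=\{\lfloor j/r_2\rfloor+3\mid j\in\Z\},
\]
and $j=-1$ shows that $s=0$ lies in $B_1\cap B_2$. Moreover, $\lfloor j/r_2\rfloor=2j$ whenever $j\geq0$ and $\frac j{2j+1}<r_2$. Hence $B_2$ contains $3,5,\dots,2n+1$, and $B_1\cup B_2$ contains every integer in $[2,2n+2]$. The set $B_3$ contains $1$ and $u=\lfloor1/r_3\rfloor+1$, where $2\leq u\leq2n+4$.

If $r_2>\frac n{2n+1}$, then also $2n+3\in B_2$. So $B_1\cup B_2$ contains every integer in $[2,2n+4]$, and $t=u$ works.

If $r_2=\frac n{2n+1}$, then $j=n$ shows that $2n+4\in B_1\cap B_2$. When $u\leq2n+2$ we take $t=u$, and when $u=2n+3$ we take $t=2n+4$. The only possibility left is $u=2n+4$. Then $r_3=\frac1{2n+3}$, and $Y\cong M_n$ by~\eqref{e:Mn}.
\end{proof}

\begin{rem}
It is instructive to see the criterion fail for $M_1=Y(-1;\frac12,\frac13,\frac15)$. Up to a common translation, the three sets are always $2\Z$, $3\Z$ and $5\Z$. Modulo $30$, the doubly covered integers $0,6,10,12,15,18,20,24$ alternate with the uncovered ones $1,7,11,13,17,19,23,29$.
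\end{rem}

\section{The proof of Theorem~\ref{t:main}}
\label{s:final}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $Y$ be a closed, oriented Seifert fibered 3--manifold with no positive tight contact structure. By Proposition~\ref{p:reduction}, it belongs to one of the families (a)--(d). Every positive contact structure on $Y$ is overtwisted, so none has non--zero invariant. By Proposition~\ref{p:appl}, $Y$ is orientation--preserving diffeomorphic to $M_n$ for some $n\geq1$.
\end{proof}

\end{document}
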